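\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\pc}[1]{{#1}^{\wedge}_{p}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

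\begin{document}

\title[Stable stems and $p$-completed classifying spaces]{The stable stems as sets of maps between $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segal conjecture describes the stable maps between $p$-completed
classifying spaces of finite groups in purely algebraic terms. We show
that any classification of the unstable maps contains a calculation of
the stable homotopy groups of spheres. For every prime $p$ and every
$r\geq 1$ we give explicit finite groups $G$ and $K$ for which a fibre
of the stabilization map
$[\pc{BG},\pc{BK}]\to\{\pc{BG},\pc{BK}\}$ is the $p$-primary part of
the $r$-th stable stem. With compact Lie groups as targets the same
construction gives the homotopy groups of the $3$-sphere, and
uncountable fibres. We determine the whole homotopy type of the mapping
spaces involved, by a general formula for the space of sections of a
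$p$-completed group extension.
\end{abstract}

\maketitle

\section*{Introduction}

A map between the classifying spaces of two finite groups is, up to
homotopy, a conjugacy class of homomorphisms. Completion at a prime $p$
creates new maps, and the description of the set
\[ [\pc{BG},\pc{BK}] \]
for finite or compact Lie groups $G$ and $K$ is one of the basic
problems in the homotopy theory of classifying spaces.

Algebraic answers are known in three important situations. When $G$ is
a finite $p$-group, the work of Dwyer--Zabrodsky \cite{DZ} and Lannes
\cite{La} shows that every map comes from a homomorphism, and that the
components of the mapping space are $p$-completed classifying spaces of
centralizers. Homotopy equivalences between $p$-completed classifying
spaces of finite groups were described by Broto--Levi--Oliver \cite{BLO}
in terms of finite categories, which led to Oliver's proof of the
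Martino--Priddy conjecture \cite{Ol1,Ol2}. Finally there is the stable
problem. Building on Carlsson's proof of the Segal conjecture \cite{Car}
and its extensions in \cite{LMM,MSZ}, Ragnarsson \cite{Rag1} obtained an
isomorphism
\[ \pc{\widetilde{A}_p(G,K)}\stackrel{\cong}{\longrightarrow}\{\pc{BG},BK\} \]
for finite $G$ and compact Lie $K$. The source is the free $\Z_p$-module
on the conjugacy classes of nontrivial homomorphisms from $p$-subgroups
of $G$ to $K$. He later described the entire spectrum of stable maps in
\cite{Rag2}.

It is natural to hope for an algebraic answer in general, and to look
for it by comparison with the stable one. Two maps $\pc{BG}\to\pc{BK}$
are stably homotopic exactly when they agree on a Sylow $p$-subgroup of
$G$. What stabilization forgets is therefore the set of ways to extend
a given homomorphism from a Sylow subgroup. This set can have more than
one element. Examples occur for self-equivalences at the prime $2$
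\cite{BLO}, and Jackowski--McClure--Oliver \cite{JMO2} found similar
failures of uniqueness for compact Lie groups. For self-equivalences the
ambiguity is the first derived limit of a functor of centres, and so is
again algebraic.

The main result of this paper is that in general the ambiguity includes
the stable homotopy groups of spheres. Let $q>2$ be a power of $p$, let
$r\geq1$, and put
\[ G=\PGL_{r+2}(\F_q). \]
Let $S$ be the Sylow $p$-subgroup of upper unitriangular matrices. For a
finite or compact Lie group $L$ we form the wreath product
\[ K=L\wr G:=L^{G/S}\rtimes G, \]
with projection $\pi\colon K\to G$. A \emph{splitting} is a homomorphism
$\sigma\colon G\to K$ with $\pi\sigma=\mathrm{id}$. We write $\pi_r^s$
for the $r$-th stable stem. The following is contained in
Theorem~\ref{thm:fibres} and Corollary~\ref{cor:stems} in the text.

\begin{maintheorem}\label{mthm:stems}
Let $L$ be the symmetric group $\Sigma_m$ with $m\geq 2r+4$, and let
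$\sigma\colon G\to K$ be any splitting.
\begin{itemize}
\item[(a)] The homotopy classes of maps $\pc{BG}\to\pc{BK}$ that are
stably homotopic to $\pc{B\sigma}$ are in bijection with
$\pi_r^s\otimes\Z_p$.
\item[(b)] Exactly one of these classes is induced by a homomorphism.
\item[(c)] They all agree on the classifying space of every $p$-local
subgroup of~$G$.
\end{itemize}
\end{maintheorem}

Thus one cannot even count the maps in a given stable class, for all
pairs of finite groups, without finding the orders of all the stable
stems. The addition in $\pi_r^s$ is also visible: it is induced by
composition with a homomorphism between wreath products.

Theorem~\ref{mthm:stems} is read off from a calculation of the mapping
space, which appears in the text as Theorem~\ref{thm:space}. We denote
the $r$-sphere by $\Sph^r$.

\begin{maintheorem}\label{mthm:space}
For every compact Lie group $L$, the space of those maps
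$\pc{BG}\to\pc{BK}$ whose composite with $\pc{B\pi}$ is homotopic to the
identity is homotopy equivalent to
\[ \Map(BS\vee\Sph^r,\pc{BL}). \]
\end{maintheorem}

The wedge summand $BS$ accounts for the splittings of $\pi$. The sphere
has no counterpart in group theory or in stable homotopy theory. It is
an apartment in the Tits building of $G$. Taking $L=\mathrm{SU}(2)$ we
find the groups $\pi_{r-1}(\Sph^3)\otimes\Z_p$ as fibres of
stabilization. Taking $L$ to be the circle group we find uncountably
many maps out of $B\PGL_4(\F_q)$ in a single stable class.

The building enters through a general formula. Let $G$ now be any finite
group. We call a $G$-CW-complex $\Delta$ a \emph{centric model} if
$\Delta_{hG}\to BG$ is a mod $p$ homology equivalence and every cell
stabilizer has a normal $p$-subgroup that contains its own centralizer
in $G$. The next result is Theorem~\ref{thm:sections}.

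\begin{maintheorem}\label{mthm:sections}
Let $\Delta$ be a centric model for $G$, let $1\to M\to K\to G\to1$ be
an extension of compact Lie groups, and let $E\to BG$ be the fibrewise
$p$-completion of $BK\to BG$. Then the space of sections of
$\pc{BK}\to\pc{BG}$ is homotopy equivalent to the space of lifts of
$\Delta_{hG}\to BG$ to $E$.
\end{maintheorem}

The spaces $\Delta_{hG}$ and $BG$ have the same mod $p$ homology, but
their finite covers do not. The theorem says that maps out of $\pc{BG}$
see the covers of the former.

Several ingredients of the argument are well known. The study of maps
out of $BG$ through a homology decomposition is due to
Jackowski--McClure--Oliver \cite{JMO1}, with the obstruction theory of
Wojtkowiak \cite{Woj}, and the special role of self-centralizing
subgroups is central to \cite{BLO}. That the building gives such a
decomposition goes back to Brown \cite{Br} and Webb \cite{Web}. Grodal
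\cite{Gr} expressed higher limits over orbit categories through the
Steinberg complex, and Theorem~\ref{mthm:sections} may be viewed as a
nonlinear relative of his formula. Castellana--Libman \cite{CL} used
wreath products as targets in order to construct maps out of $p$-local
finite groups. Laude \cite{Lau} studied maps \emph{into} the Borel
construction on a building. To our knowledge the three theorems above
are new.

We should be clear about what is not proved. We do not classify the maps
$\pc{BG}\to\pc{BK}$ for arbitrary $G$ and $K$, and our targets are
extensions of $G$. Whether the stable stems occur in the same way when
the target is a simple group is left open.

\smallskip
The paper has five sections. Section~\ref{sec:prelim} recalls the facts
about completion and mapping spaces that we need. In
Section~\ref{sec:models} we prove Theorem~\ref{mthm:sections}.
Section~\ref{sec:building} contains the calculations with the building,
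and in Section~\ref{sec:main} we prove Theorems~\ref{mthm:stems}
and~\ref{mthm:space}. Some variants are given in
Section~\ref{sec:alternative}.

\section{Preliminaries}\label{sec:prelim}

The prime $p$ is fixed throughout. Mapping spaces and homotopy classes
are unpointed, and fibres, pullbacks, limits and colimits of spaces are
taken in the homotopical sense. We write $Z_{hG}$ and $Z^{hG}$ for the
homotopy orbits and homotopy fixed points of a $G$-space $Z$. Finite
groups count as compact Lie groups. We let $c_k$ denote conjugation by
$k$, and $\Rep(Q,K)$ the set of $K$-conjugacy classes of homomorphisms
$Q\to K$. The largest normal $p$-subgroup of a finite group $P$ is
$O_p(P)$. A \emph{$p$-local subgroup} is the normalizer of a nontrivial
$p$-subgroup.

\subsection{Bousfield--Kan completion}\label{sub:completion}
A map is a \emph{mod $p$ equivalence} if it induces an isomorphism on
$H_*(-;\F_p)$. We use the following properties of $p$-completion from
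\cite{BK} and \cite{Bou}.
\begin{itemize}
\item[(C1)] Completion preserves finite products and takes mod $p$
equivalences to homotopy equivalences. For any space $X$, the functor
$\Map(-,\pc{X})$ takes mod $p$ equivalences to homotopy equivalences.
\item[(C2)] If $K$ is a compact Lie group, then $BK\to\pc{BK}$ is a mod
$p$ equivalence, and $\pc{BK}$ is $p$-complete with finite fundamental
group. If $Q$ is a finite $p$-group, then $BQ$ is $p$-complete.
\item[(C3)] Completion preserves a fibration with connected fibre over
$BQ$ when $Q$ is a finite $p$-group. This is a case of
\cite[II.5.1]{BK}, since $Q$ acts nilpotently on every $\F_p$-vector
space.
\item[(C4)] A fibration can be completed fibrewise, compatibly with
pullback \cite[I.8]{BK}.
\item[(C5)] If a map of connected spaces is an isomorphism on
$H_i(-;\F_p)$ for $i\leq r+2$, then its completion is an isomorphism on
$\pi_i$ for $i\leq r$. This follows from \cite[I.6.2]{BK}.
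\end{itemize}
By (C1) and (C2), we need not distinguish between maps $\pc{BG}\to\pc{BK}$
and maps $BG\to\pc{BK}$.

\subsection{Maps from classifying spaces of $p$-groups}
We need the $p$-completed form of the Dwyer--Zabrodsky theorem. For
finite $K$ it is \cite[Proposition~2.1]{BLO}, and this is the only case
needed for Theorem~\ref{mthm:stems}. For compact Lie groups see
\cite{DZ,La,BrK}.

\begin{theorem}\label{thm:DZ}
Let $Q$ be a finite $p$-group and $K$ a compact Lie group. The
homomorphisms $C_K(\rho(Q))\times Q\to K$, $(k,x)\mapsto k\rho(x)$,
induce a homotopy equivalence
\[ \coprod_{[\rho]\in\Rep(Q,K)}\pc{BC_K(\rho(Q))}
   \stackrel{\simeq}{\longrightarrow}\Map(BQ,\pc{BK}). \]
\end{theorem}

\subsection{Stable maps}
Let $G$ be a finite group and $K$ a compact Lie group. We call two maps
$BG\to\pc{BK}$ \emph{stably homotopic} if they induce homotopic maps of
$p$-completed suspension spectra. For finite $K$ this is the usual
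notion, because the suspension spectra of $\pc{BG}$ and $\pc{BK}$ are
already $p$-complete.

\begin{lemma}\label{lem:stable}
Let $S$ be a Sylow $p$-subgroup of $G$. Two maps $BG\to\pc{BK}$ are
stably homotopic if and only if their restrictions to $BS$ are
homotopic.
\end{lemma}

\begin{proof}
The transfer shows that $\Sigma^\infty BS\to\pc{(\Sigma^\infty BG)}$ is
a split epimorphism. Hence maps that agree on $BS$ are stably homotopic.

For the converse, Theorem~\ref{thm:DZ} lets us write the two
restrictions as $B\rho$ and $B\rho'$. By the Segal conjecture, in the
form of \cite{Rag1}, the group of maps
$\Sigma^\infty BS\to\pc{(\Sigma^\infty BK)}$ is the free $\Z_p$-module on
the $(S,K)$-conjugacy classes of nontrivial homomorphisms from subgroups
of $S$ to $K$. The stable class of $B\rho$ is the basis element
$[S,\rho]$ if $\rho$ is nontrivial, and is zero otherwise. So if the two
maps are stably homotopic, then $\rho'=c_k\rho\,c_s$ for some $k\in K$
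and $s\in S$. As $\rho\,c_s=c_{\rho(s)}\rho$, the homomorphisms $\rho$
and $\rho'$ are conjugate in $K$.
\end{proof}

\subsection{Spaces of lifts}\label{sub:lifts}
Given maps $E\to B$ and $X\to B$, we let $\Gamma_B(X,E)$ be the fibre of
$\Map(X,E)\to\Map(X,B)$ over the given map. As a functor of $X$, it
takes colimits of spaces over $B$ to limits. A commutative square from
$E\to B$ to $E'\to B'$ induces a map
$\Gamma_B(X,E)\to\Gamma_{B'}(X,E')$, which is an equivalence if the
square is a pullback. If $Z$ and $Y$ are $G$-spaces, then
\begin{equation}\label{eq:lifts}
\Gamma_{BG}(Z_{hG},Y_{hG})\simeq\Map(Z,Y)^{hG}.
\end{equation}
For a surjection $\pi\colon K\to G$ we put
\[ \Sect(\pi)=\Gamma_{\pc{BG}}(\pc{BG},\pc{BK}). \]
This is the space of sections of $\pc{B\pi}$.

\section{Centric models}\label{sec:models}

In this section $G$ is any finite group, and
\[ 1\longrightarrow M\longrightarrow K\stackrel{\pi}{\longrightarrow}G\longrightarrow1 \]
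is an extension of compact Lie groups. Let $E\to BG$ be the fibrewise
completion of $B\pi$, so that the fibre of $E$ is $\pc{BM}$. By (C2) and
the Serre spectral sequence, the map $BK\to E$ is a mod $p$ equivalence.
Hence $\pc{E}\simeq\pc{BK}$, and completion gives a commutative square
\[
\begin{CD}
E @>>> \pc{BK}\\
@VVV @VVV\\
BG @>>> \pc{BG}.
\end{CD}
\]
For every space $X$ over $BG$ we obtain a natural map
\[ \gamma_X\colon\Gamma_{BG}(X,E)\longrightarrow\Gamma_{\pc{BG}}(X,\pc{BK}). \]
The square is in general far from being a pullback. Nevertheless it
behaves like one when tested against a self-centralizing $p$-subgroup.

\begin{lemma}\label{lem:key}
If $Q\leq G$ is a $p$-subgroup with $C_G(Q)\leq Q$, then $\gamma_{BQ}$
is an equivalence.
\end{lemma}

\begin{proof}
Put $K_Q=\pi^{-1}(Q)$, and let $E_Q\to BQ$ be the restriction of $E$.
Its base and fibre are $p$-complete, so $E_Q$ is $p$-complete by (C3).
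Since $BK_Q\to E_Q$ is a mod $p$ equivalence, we have
$E_Q\simeq\pc{(BK_Q)}$. By the naturality of completion, $\gamma_{BQ}$
is therefore the map between the vertical fibres of the square
\[
\begin{CD}
\Map(BQ,\pc{(BK_Q)})' @>>> \Map(BQ,\pc{BK})'\\
@VVV @VVV\\
\Map(BQ,BQ)_{\mathrm{id}} @>>> \Map(BQ,\pc{BG})_{\iota}.
\end{CD}
\]
The bottom row consists of the components of the identity and of the
inclusion $\iota$, and the primes indicate the components lying over
these. It suffices to show that both horizontal maps are equivalences.

By Theorem~\ref{thm:DZ}, the bottom map is the completion of
$BC_Q(Q)\to BC_G(Q)$. It is an equivalence because $C_G(Q)\leq Q$.

We apply Theorem~\ref{thm:DZ} to the top row as well. Since $\pi$ is
surjective, each component on either side is represented by a
homomorphism $\rho\colon Q\to K_Q$ with $\pi\rho=\mathrm{id}_Q$. So the
top map is onto on components. Suppose that $\rho$ and $\rho'$ are two
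such homomorphisms and that $\rho'=c_k\rho$ with $k\in K$. Then $\pi(k)$
centralizes $Q$, so $\pi(k)\in Q$ and $k\in K_Q$. This shows that the
top map is injective on components. Taking $\rho'=\rho$, it also shows
that $C_K(\rho(Q))=C_{K_Q}(\rho(Q))$. Hence the top map is an
equivalence on every component.
\end{proof}

\begin{definition}\label{def:model}
A \emph{centric model} for $G$ is a $G$-CW-complex $\Delta$ such that
\begin{itemize}
\item[(i)] the projection $\Delta_{hG}\to BG$ is a mod $p$ equivalence,
and
\item[(ii)] the stabilizer of each cell has a normal $p$-subgroup $Q$
with $C_G(Q)\leq Q$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:sections}
If $\Delta$ is a centric model for $G$, then the maps
\[ \Gamma_{BG}(\Delta_{hG},E)\xrightarrow{\ \gamma\ }
   \Gamma_{\pc{BG}}(\Delta_{hG},\pc{BK})\longleftarrow\Sect(\pi) \]
are homotopy equivalences. The second is given by restriction along
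$\Delta_{hG}\to\pc{BG}$.
\end{theorem}

\begin{proof}
The map $\Delta_{hG}\to\pc{BG}$ is a mod $p$ equivalence by (i) and
(C2). By (C1) it induces equivalences on spaces of maps into $\pc{BK}$
and into $\pc{BG}$. Hence the second map is an equivalence.

For the first, consider the class of spaces $X$ over $BG$ for which
$\gamma_X$ is an equivalence. The source and target of $\gamma_X$ both
take colimits to limits, so this class is closed under colimits. Let $P$
be a cell stabilizer, and let $Q\trianglelefteq P$ be as in (ii). The
class contains $EP/Q\simeq BQ$ by Lemma~\ref{lem:key}. It therefore
contains $(EP/Q)_{h(P/Q)}\simeq BP$. Finally, $\Delta_{hG}$ is built by
attaching the spaces $D^i\times BP$ along $\Sph^{i-1}\times BP$, with
$P$ ranging over cell stabilizers. So it also belongs to the class.
\end{proof}

For wreath products the answer is an ordinary mapping space. Let
$H\leq G$, let $L$ be a compact Lie group, and let $G$ act on $L^{G/H}$
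by $(g\cdot m)_\omega=m_{g^{-1}\omega}$. Take $K=L^{G/H}\rtimes G$, and
write $Y=\pc{BL}$. Then $BK\simeq(BL^{G/H})_{hG}$, so by (C1) we have
$E\simeq(Y^{G/H})_{hG}$. For a $G$-space $Z$, equation \eqref{eq:lifts}
now gives equivalences
\begin{equation}\label{eq:shapiro}
\Gamma_{BG}(Z_{hG},E)\simeq\Map(Z\times G/H,Y)^{hG}\simeq\Map(Z_{hH},Y).
\end{equation}
They are natural in $Z$ and in $L$. The composite restricts from $G$ to
$H$ and then evaluates at the trivial coset.

\begin{corollary}\label{cor:wreath}
If $\Delta$ is a centric model for $G$ and $K=L^{G/H}\rtimes G$, then
\[ \Sect(\pi)\simeq\Map(\Delta_{hH},\pc{BL}), \]
naturally in $L$.
\end{corollary}

\section{The building}\label{sec:building}

From now on we fix a power $q>2$ of $p$ and an integer $r\geq1$, and we
put $V=\F_q^{r+2}$ and $G=\PGL(V)$. Let $S$ be the group of upper
unitriangular matrices. We regard it as a subgroup of both $G$ and
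$\GL(V)$.

The \emph{building} $\Delta$ is the simplicial complex of flags of
proper nonzero subspaces of $V$. It is connected and has dimension $r$.
The stabilizer of a simplex fixes that simplex pointwise, and these
stabilizers are the proper parabolic subgroups of $G$. The standard
maximal flag is a strict fundamental domain. Its faces have as
stabilizers the \emph{standard} proper parabolic subgroups, all of which
contain $S$. The flags of coordinate subspaces form a subcomplex
$A\cong\Sph^r$, the standard apartment. We use as base point the vertex
$x_0\in A$ given by the first coordinate line. It is fixed by $S$.

We use two classical facts \cite{Sol,Hum}. The Solomon--Tits theorem
says that the reduced homology of $\Delta$ is concentrated in degree
$r$, where it is a free $\Z[S]$-module of rank one on the fundamental
class of $A$. Steinberg's theorem says that the $\F_pG$-module
$\St=\widetilde{H}_r(\Delta;\F_p)$ is simple.

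\begin{lemma}\label{lem:parabolic}
Let $P$ be a proper parabolic subgroup of $G$, and put $Q=O_p(P)$. Then
$C_G(Q)\leq Q$ and $Z(P)=1$.
\end{lemma}

\begin{proof}
Let $W$ be a member of the flag that defines $P$. Choose a basis adapted
to the flag, and write matrices in block form with respect to $W$. The
matrices
$\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ form a
normal $p$-subgroup $Q_W$ of $P$, so $Q_W\leq Q$.

Suppose that
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL(V)$
centralizes $Q_W$ modulo scalars. Comparing eigenvalues, we see that it
centralizes $Q_W$ in $\GL(V)$. This means that $Xc=0$, $cX=0$ and
$aX=Xd$ for all $X$. Hence $c=0$, and $a$ and $d$ are the same scalar.
We conclude that $C_G(Q)\leq C_G(Q_W)=Q_W\leq Q$.

In particular $Z(P)\leq Q_W$. As $q>2$, we can choose $t\in\F_q^\times$
with $t\neq1$. The element
$\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)$ of $P$ acts
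on $Q_W$ by $X\mapsto tX$, so $Z(P)=1$.
\end{proof}

\begin{proposition}\label{prop:model}
The building is a centric model for $G$.
\end{proposition}

\begin{proof}
Condition (ii) is part of Lemma~\ref{lem:parabolic}. For (i), the Serre
spectral sequence identifies the relative mod $p$ homology of
$\Delta_{hG}\to BG$ with $H_{*-r-1}(G;\St)$. The module $\St$ is free
over the Sylow subgroup $S$, so its homology vanishes in positive
degrees. It is simple of dimension $|S|>1$, so it has no coinvariants.
\end{proof}

The fixed point $x_0$ gives a section $BS\to\Delta_{hS}$, and the
apartment lies in the fibre $\Delta$ of $\Delta_{hS}\to BS$. Together
they define a map
\[ j\colon BS\vee\Sph^r\longrightarrow\Delta_{hS}. \]

\begin{lemma}\label{lem:wedge}
The map $j$ is a mod $p$ equivalence. Its composite with the projection
to $BS$ is the map that collapses $\Sph^r$.
\end{lemma}

\begin{proof}
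Let $Z=S_+\wedge A$ be a wedge of copies of $A$, joined at $x_0$ and
permuted freely by $S$. By the Solomon--Tits theorem the action map
$Z\to\Delta$ is a homology isomorphism. Hence so is
$Z_{hS}\to\Delta_{hS}$. The space $Z$ is the pushout of
$*\leftarrow S\times\{x_0\}\to S\times A$. Therefore $Z_{hS}$ is the
pushout of $BS\leftarrow *\to A$, and the map just obtained is $j$. The
last statement is clear from the definition.
\end{proof}

\begin{lemma}\label{lem:local}
Let $N\leq G$ fix a vertex $x$ of $\Delta$, and let $G/N\to\Delta$ be the
orbit map of $x$. The induced map $(G/N)_{hS}\to\Delta_{hS}$ factors up
to homotopy through the section $BS\to\Delta_{hS}$.
\end{lemma}

\begin{proof}
A component of $(G/N)_{hS}$ has the form $BR$ with $R\leq S$, and it is
mapped to $\Delta_{hS}$ by means of a vertex $W$ fixed by $R$. A path
from $W$ to $x_0$ in $\Delta^R$ gives a homotopy from this map to the
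composite $BR\to BS\to\Delta_{hS}$. If $R=1$, such a path exists because
$\Delta$ is connected. If $R\neq1$, then $V^R$ is a proper subspace.
Moreover $W^R\neq0$, since $R$ is a $p$-group acting in characteristic
$p$. The inclusions
\[ W\supseteq W^R\subseteq V^R\supseteq x_0 \]
then give the required path.
\end{proof}

The last result of this section lets us regard sections as maps.

\begin{proposition}\label{prop:rigid}
Let $\mathcal{I}$ be the space of maps $\pc{BG}\to\pc{BG}$ whose
restriction to $BS$ is homotopic to the inclusion. Then $\mathcal{I}$ is
contractible.
\end{proposition}

\begin{proof}
Since the standard maximal flag is a strict fundamental domain,
$\Delta_{hG}$ is the colimit of the spaces $BP$ over the poset of
standard proper parabolic subgroups. By Proposition~\ref{prop:model} and
(C1), we get
\[ \Map(\pc{BG},\pc{BG})\simeq\operatorname*{holim}_P\Map(BP,\pc{BG}). \]
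Each $P$ contains $S$. Let $\mathcal{I}_P\subseteq\Map(BP,\pc{BG})$ be
the union of the components that restrict to the inclusion on $BS$. Then
$\mathcal{I}\simeq\operatorname{holim}_P\mathcal{I}_P$, and it suffices
to show that each $\mathcal{I}_P$ is contractible.

Put $Q=O_p(P)\leq S$, and use $EP/Q$, with its free action of $P/Q$, as
the model for $BQ$. Let $X$ be the component of the inclusion in
$\Map(BQ,\pc{BG})$. By Theorem~\ref{thm:DZ} and
Lemma~\ref{lem:parabolic}, the $P/Q$-equivariant map
\begin{equation}\label{eq:X}
\Map(BQ,BP)_\iota\longrightarrow X
\end{equation}
is an equivalence, and both sides have the homotopy type of $BZ(Q)$.

The space of maps $BP\to\pc{BG}$ that restrict to the inclusion on $BQ$
is $X^{h(P/Q)}$. The corresponding space for $BS$ is $X^{h(S/Q)}$. Both
are pointed by the inclusion. On sets of components, restriction from
$BP$ to $BS$ is the restriction map
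\[ H^1(P/Q;Z(Q))\longrightarrow H^1(S/Q;Z(Q)). \]
This is injective, because $Z(Q)$ is a $p$-group and $S/Q$ is a Sylow
$p$-subgroup of $P/Q$. So $\mathcal{I}_P$ is just the base component of
$X^{h(P/Q)}$. By \eqref{eq:X} this component is equivalent to
$\Map(BP,BP)_{\mathrm{id}}\simeq BZ(P)$, which is contractible by
Lemma~\ref{lem:parabolic}.
\end{proof}

\section{The fibres of stabilization}\label{sec:main}

We keep the notation of Section~\ref{sec:building}. Let $L$ be a compact
Lie group, and put $Y=\pc{BL}$ and $K=L^{G/S}\rtimes G$. To lighten the
notation, we write $B\theta$ also for the completion of the map induced
by a homomorphism~$\theta$.

Let $e\in G/S$ be the trivial coset. As $S$ fixes $e$, the assignment
$(m,s)\mapsto m_e$ is a homomorphism
\[ \mathrm{ev}\colon L^{G/S}\rtimes S\longrightarrow L. \]
A splitting $\sigma$ of $\pi$ thus determines a homomorphism
$\varphi_\sigma=\mathrm{ev}\circ\sigma|_S\colon S\to L$. Every
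homomorphism $\varphi\colon S\to L$ arises in this way. Indeed, choose
coset representatives $t_\omega$ with $t_e=1$, and put
\[ \sigma(g)=\Big(\big(\varphi(t_\omega^{-1}\,g\,t_{g^{-1}\omega})\big)_{\omega},\,g\Big). \]

\begin{lemma}\label{lem:conj}
Let $\sigma$ and $\sigma'$ be splittings. If $\sigma|_S$ and
$\sigma'|_S$ are conjugate in $K$, then $\varphi_\sigma$ and
$\varphi_{\sigma'}$ are conjugate in $L$.
\end{lemma}

\begin{proof}
Suppose that $\sigma'|_S=c_k\,\sigma|_S$. Then $z=\pi(k)$ centralizes
$S$. Lemma~\ref{lem:parabolic}, applied to the Borel subgroup, shows
that $z\in Z(S)$. Hence $k$ lies in $L^{G/S}\rtimes S$, and applying
$\mathrm{ev}$ gives $\varphi_{\sigma'}=c_{\mathrm{ev}(k)}\varphi_\sigma$.
\end{proof}

Let $\mathcal{M}\subseteq\Map(\pc{BG},\pc{BK})$ be the union of the
components of those maps $f$ for which $B\pi\circ f$ is homotopic to the
identity.

\begin{theorem}\label{thm:space}
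There is a homotopy equivalence
\[ \Theta\colon\mathcal{M}\stackrel{\simeq}{\longrightarrow}\Map(BS\vee\Sph^r,Y), \]
natural in $L$, with the following properties.
\begin{itemize}
\item[(a)] For a splitting $\sigma$, the map $\Theta(B\sigma)$ is
homotopic to the map that is $B\varphi_\sigma$ on $BS$ and is constant
on $\Sph^r$.
\item[(b)] Let $N\leq G$ fix a vertex of $\Delta$. If $\Theta(f)$ and
$\Theta(f')$ are homotopic on $BS$, then $f$ and $f'$ are homotopic on
$BN$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rigid}, the component of the identity in
$\Map(\pc{BG},\pc{BG})$ is the contractible space $\mathcal{I}$. The
space $\Sect(\pi)$ is the fibre of $\mathcal{M}\to\mathcal{I}$, so
$\Sect(\pi)\to\mathcal{M}$ is an equivalence. Proposition~\ref{prop:model},
Corollary~\ref{cor:wreath} and Lemma~\ref{lem:wedge} then give
equivalences
\[ \mathcal{M}\simeq\Sect(\pi)\simeq\Map(\Delta_{hS},Y)
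   \stackrel{j^*}{\longrightarrow}\Map(BS\vee\Sph^r,Y). \]
All of them are natural in $L$, and we let $\Theta$ be the composite.

A splitting $\sigma$ defines a section of $E$ over all of $BG$. Under
\eqref{eq:shapiro}, with $Z$ a point, this section corresponds to
$B\varphi_\sigma\colon BS\to Y$. By naturality in $Z$, the map $B\sigma$
corresponds to the composite $\Delta_{hS}\to BS\to Y$. Part (a) now
follows from the last statement of Lemma~\ref{lem:wedge}.

For (b), let $f$ correspond to $g\colon\Delta_{hS}\to Y$. The map
$BN\to BG$ factors through $\Delta_{hG}$ by means of the orbit map
$G/N\to\Delta$. By the naturality of $\gamma$ and of \eqref{eq:shapiro},
the restriction $f|_{BN}$ is the image under $\gamma_{BN}$ of the point
of
\[ \Gamma_{BG}(BN,E)\simeq\Map((G/N)_{hS},Y) \]
obtained by restricting $g$. By Lemma~\ref{lem:local}, the component of
this point depends only on the homotopy class of $g|_{BS}$.
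\end{proof}

For a splitting $\sigma$, let $\Fib(\sigma)$ denote the set of homotopy
classes of maps $\pc{BG}\to\pc{BK}$ that are stably homotopic to
$B\sigma$. No condition on the composite with $B\pi$ is imposed here.

\begin{theorem}\label{thm:fibres}
Suppose that $\pi_1(Y)$ acts trivially on $\pi_r(Y)$, and let $\sigma$
be a splitting.
\begin{itemize}
\item[(a)] Every class in $\Fib(\sigma)$ lies in $\mathcal{M}$, and
$f\mapsto\Theta(f)|_{\Sph^r}$ is a bijection
\[ \Fib(\sigma)\stackrel{\cong}{\longrightarrow}\pi_r(Y). \]
\item[(b)] A class in $\Fib(\sigma)$ is induced by a homomorphism
$G\to K$ if and only if it corresponds to $0$.
\item[(c)] All classes in $\Fib(\sigma)$ agree on $BN$ whenever $N$ is a
proper parabolic or a $p$-local subgroup of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stable}, a map $f$ represents a class in
$\Fib(\sigma)$ if and only if $f|_{BS}\simeq B\sigma|_{BS}$. In that
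case $B\pi\circ f$ lies in $\mathcal{I}$, so $f\in\mathcal{M}$ by
Proposition~\ref{prop:rigid}. We claim that for $f\in\mathcal{M}$,
\begin{equation}\label{eq:criterion}
[f]\in\Fib(\sigma)\quad\Longleftrightarrow\quad
\Theta(f)|_{BS}\simeq B\varphi_\sigma .
\end{equation}
By Theorem~\ref{thm:DZ}, the map $\Theta(f)|_{BS}$ is induced by a
homomorphism $S\to L$. We write this homomorphism as $\varphi_{\sigma'}$
for a splitting $\sigma'$. Both parts of Theorem~\ref{thm:space}, with
$N=S$, give $f|_{BS}\simeq B\sigma'|_{BS}$. If $[f]\in\Fib(\sigma)$,
then $\sigma'|_S$ and $\sigma|_S$ are conjugate by
Theorem~\ref{thm:DZ}. Hence $\varphi_{\sigma'}$ and $\varphi_\sigma$ are
conjugate by Lemma~\ref{lem:conj}. This proves one implication. The
other follows directly from Theorem~\ref{thm:space}, again with $N=S$.

It follows that $\Fib(\sigma)$ is the set of those components of
$\Map(BS\vee\Sph^r,Y)$ that lie over the component of $B\varphi_\sigma$
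in $\Map(BS,Y)$. The restriction map between these spaces is the
pullback of the evaluation fibration
\[ \Omega^rY\longrightarrow\Map(\Sph^r,Y)\longrightarrow Y \]
along evaluation at the base point of $BS$. So $\Fib(\sigma)$ is the set
of orbits of $\pi_1(\Map(BS,Y),B\varphi_\sigma)$ on $\pi_r(Y)$, where the
group acts through $\pi_1(Y)$. The action is trivial by hypothesis, and
(a) follows.

The class $B\sigma$ corresponds to $0$ by Theorem~\ref{thm:space}(a).
Conversely, let $\theta\colon G\to K$ be a homomorphism with
$[B\theta]\in\Fib(\sigma)$, and put $\beta=\pi\theta$. Then $\beta|_S$ is
conjugate to the inclusion, so $\ker\beta$ has order prime to $p$. The
group $\PSL(V)$ is simple, since $\dim V\geq3$, and its order is
divisible by $p$. Hence it meets $\ker\beta$ trivially, and the two
normal subgroups commute. In particular $\ker\beta\leq C_G(S)\leq S$,
and so $\ker\beta=1$. Thus $\beta$ is an automorphism, and
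$\theta\beta^{-1}$ is a splitting. Proposition~\ref{prop:rigid} shows
that $B\beta$ is homotopic to the identity of $\pc{BG}$. Therefore
$B\theta\simeq B(\theta\beta^{-1})$, which corresponds to $0$ by
Theorem~\ref{thm:space}(a). This proves (b).

A proper parabolic subgroup fixes a vertex of $\Delta$. The normalizer
of a nontrivial $p$-subgroup $R\leq S$ fixes the vertex $V^R$, and every
$p$-local subgroup is conjugate to one of these. So (c) follows from
\eqref{eq:criterion} and Theorem~\ref{thm:space}(b).
\end{proof}

We can now complete the proof of Theorem~\ref{mthm:stems}.

\begin{corollary}\label{cor:stems}
If $L=\Sigma_m$ with $m\geq2r+4$, then the hypothesis of
Theorem~\ref{thm:fibres} holds, and for every splitting $\sigma$ there
is a bijection
\[ \Fib(\sigma)\cong\pi_r^s\otimes\Z_p. \]
\end{corollary}

\begin{proof}
Let $Q_0\Sph^0$ be the base component of
$\Omega^\infty\Sigma^\infty\Sph^0$. The map $B\Sigma_\infty\to Q_0\Sph^0$
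is a homology isomorphism by the Barratt--Priddy--Quillen theorem
\cite{BP}. By Nakaoka's theorem \cite{Nak}, the map
$B\Sigma_m\to B\Sigma_\infty$ is an isomorphism on homology in degrees
at most $m/2$. Hence (C5) shows that $Y\to\pc{(Q_0\Sph^0)}$ is an
isomorphism on $\pi_i$ for $i\leq r$. The target is an $H$-space whose
$r$-th homotopy group is $\pi_r^s\otimes\Z_p$. In particular $\pi_1(Y)$
acts trivially on $\pi_r(Y)$, and Theorem~\ref{thm:fibres} applies.
\end{proof}

\begin{remark}\label{rem:addition}
The bijection in Theorem~\ref{thm:fibres} is natural in $L$, and this
determines the group structure on the stable stems. Let $\sigma$ be the
standard splitting $g\mapsto(1,g)$. The two projections identify the set
$\Fib(\sigma)$ for $L=\Sigma_m\times\Sigma_m$ with the product of two
copies of $\pi_r^s\otimes\Z_p$. Block sum of permutations corresponds to
the loop sum in $Q_0\Sph^0$. Hence composition with the homomorphism
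$(\Sigma_m\times\Sigma_m)\wr G\to\Sigma_{2m}\wr G$ is addition.
\end{remark}

\section{Alternative formulations}\label{sec:alternative}

The groups in Theorem~\ref{mthm:stems} can be varied in several ways. We
record three.

\subsection{Compact Lie targets}
If $L$ is connected, then $Y$ is simply connected and
$\pi_r(Y)\cong\pi_{r-1}(L)\otimes\Z_p$ for $r\geq2$. So
Theorem~\ref{thm:fibres} gives the following.

\begin{corollary}
Let $L$ be a connected compact Lie group and $r\geq2$. For every
splitting $\sigma$ there is a bijection
$\Fib(\sigma)\cong\pi_{r-1}(L)\otimes\Z_p$. In particular:
\begin{itemize}
\item[(a)] for $L=\mathrm{SU}(2)$ the set $\Fib(\sigma)$ is
$\pi_{r-1}(\Sph^3)\otimes\Z_p$;
\item[(b)] for $L=\mathrm{U}(1)$ and $G=\PGL_4(\F_q)$ the set
$\Fib(\sigma)$ is uncountable.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:space} also shows that the description of mapping
spaces by centralizers does not extend beyond $p$-groups. Let $\sigma$
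be the standard splitting, so that $\varphi_\sigma$ is trivial. By
Theorem~\ref{thm:DZ}, evaluation identifies the null component of
$\Map(BS,Y)$ with $Y$. The component of $B\sigma$ in
$\Map(\pc{BG},\pc{BK})$ is therefore the null component of
$\Map(\Sph^r,Y)$. For $L=\mathrm{U}(1)$ and $r=1$ this is
$K(\Z_p,1)\times K(\Z_p,2)$. Its fundamental group is infinite, so by
(C2) it is not the $p$-completed classifying space of any compact Lie
group.

\subsection{Self-maps}
The algebraic description of self-equivalences in \cite{BLO} cannot be
extended to all self-maps, or even to idempotents, without meeting the
stable stems.

\begin{corollary}
Let $K=\Sigma_m\wr G$ with $m\geq2r+4$. The monoid $[\pc{BK},\pc{BK}]$
contains a family of distinct idempotents, indexed by
$\pi_r^s\otimes\Z_p$, that are all stably homotopic to each other.
\end{corollary}

\begin{proof}
Fix a splitting $\sigma$. For $f\in\Fib(\sigma)$ put $e_f=f\circ B\pi$.
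This is idempotent because $B\pi\circ f\simeq\mathrm{id}$, and it is
stably homotopic to $B(\sigma\pi)$. It determines $f$, since
$e_f\circ B\sigma\simeq f$.
\end{proof}

\subsection{Other groups of Lie type}
The hypothesis $q>2$ was needed only to show that $Z(P)=1$, and thereby
to identify $\Sect(\pi)$ with a union of components of the mapping
space. The calculation of $\Sect(\pi)$ itself used three facts: the
Solomon--Tits theorem, the simplicity of the Steinberg module, and the
inclusion $C_G(O_p(P))\leq O_p(P)$ for proper parabolic subgroups $P$.
These hold for every finite group of Lie type in characteristic $p$ with
trivial centre; see \cite{Sol}, \cite{Hum} and
\cite[Theorem~2.6.5]{GLS}. The proofs of Proposition~\ref{prop:model}
and Lemma~\ref{lem:wedge} apply without change, and
Corollary~\ref{cor:wreath} yields the following.

\begin{theorem}
Let $G$ be a finite group of Lie type in characteristic $p$ with trivial
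centre, whose building has dimension $r\geq1$, and let $S$ be a Sylow
$p$-subgroup. For every compact Lie group $L$, the space of sections of
\[ \pc{B(L^{G/S}\rtimes G)}\longrightarrow\pc{BG} \]
is homotopy equivalent to $\Map(BS\vee\Sph^r,\pc{BL})$.
\end{theorem}

\end{document}
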